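\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}^-}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dopt}{D_{\mathrm{opt}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Exact Limits of Secure State Estimation\\ against Sensor Attacks in Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
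\maketitle

\begin{abstract}
We determine the smallest mean square error with which a linear Gaussian system can be estimated when an adversary controls an unknown subset of its sensors. More generally, we characterize all vectors of errors, one for each possible attacked set, that a single causal estimator can guarantee. This region is an intersection of half-spaces, each given by an explicit semidefinite program. The result requires only sparse detectability, which is necessary for a finite state error. It covers prediction, filtering and fixed-lag smoothing, and adversaries who know the noise any fixed number of steps ahead. Linear Gaussian attacks are the worst ones, and a coupled bank of filters with learned weights is optimal. We also obtain the optimal LQG cost under sensor attacks, and we show that $k$ attacked sensors can be more harmful than $2k$ erased ones, but by at most a factor of two.
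\end{abstract}

\section{Introduction}
A cyber-physical system that depends on many sensors must expect some of them to be compromised. Its designer then needs to know how accurately the state can still be estimated. Without an adversary, the Kalman filter and its Riccati equation give the answer for linear Gaussian systems. We give the corresponding answer when an adversary can rewrite the outputs of an unknown set of sensors.

Without noise, the state can be recovered despite $k$ attacked sensors if and only if the system is $2k$-sparse observable, meaning that it remains observable after any $2k$ sensors are removed \cite{FTD,ST}. The reconstruction problem is NP-hard in general \cite{Mao}. Work on noisy systems falls into two groups. For bounded noise, estimators with bounded error are known \cite{CWH,PLP}. Nakahira and Mo \cite{NM} showed that they exist exactly under the weaker condition of $2k$-sparse detectability, but did not determine the optimal error. For stochastic noise, optimal estimators have been studied in static problems \cite{MS,Ren,JKT}. In dynamical problems, worst stealthy attacks have been derived against a fixed Kalman filter \cite{BG,Guo,BPG}, and robust filters have been designed for corruptions at random times \cite{CKMY}.

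The closest work is that of Mishra, Shoukry, Karamchandani, Diggavi and Tabuada \cite{Mishra}. They consider one-step prediction in a $2k$-sparse observable system. Their result is that the minimax error equals the Kalman error after the worst $k$ sensors are erased. They extend this to filtering against a weaker adversary, who does not know the current noise. In both cases an attack is no worse than an erasure. This principle can fail when the system is only sparse detectable, or when the adversary knows slightly more, and to our knowledge the optimal error was then unknown. The toy system of \cite{Mishra} already shows the difficulty.

\begin{example}\label{ex:toy}
Let $\xi(t+1)=\xi(t)+\omega(t)$, and let three sensors measure $\xi(t)+v_i(t)$. The noises are independent and Gaussian, with variance $q$ for $\omega$ and $1$ for each $v_i$. One sensor is attacked by an adversary who knows the noise up to $\omega(t)$ and $v(t)$, as in the main model of \cite{Mishra}. We wish to estimate $\xi(t)$ from the outputs up to time $t$. An oracle who knows the attacked sensor has error below $1/2$. A single trusted sensor gives error below $1$. We will show that, as $q\to\infty$, the minimax error tends to
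\[
(2+\sqrt3)/3\approx1.244 .
\]
The attack behind this value makes all three sensors look honest. It keeps the data consistent with three different trajectories, one for each choice of the attacked sensor.
\end{example}

In this paper we solve the general problem. Let $D_s$ be the error to be guaranteed when the sensors in $s$ are attack-free. Our main result, Theorem~\ref{thm:main}, is that one estimator can meet all these targets if and only if
\[
\sum_s\pi_sD_s\ge\Phi(\pi)\qquad\text{for every probability vector }\pi,
\]
where $\Phi(\pi)$ is the value of the finite semidefinite program \eqref{eq:sdp}. In particular the minimax error is $\sup_\pi\Phi(\pi)$. The primal program describes the worst attack, and its dual describes an optimal estimator.

The form of the answer comes from repeated games with incomplete information \cite{AM}. There the informed player uses non-revealing strategies, and the uninformed player uses Blackwell approachability \cite{Blackwell}, which can be implemented by online learning \cite{ABH}. Attacks that are consistent with several honest sets appear in Byzantine source coding \cite{KT}. Optimization over posterior covariances appears in Gaussian signaling \cite{SAB}. We also use the observer banks of \cite{CWH,NM} and the block residues of \cite{Mishra}. The theory of finite repeated games does not apply directly, because the plant has memory, may be unstable, and produces errors that the estimator never observes. Our main new tool is a filter that computes from the data a score for each hypothesis. The score of the true hypothesis bounds the unobserved error over time, while the weighted average of all scores is small for \emph{every} data sequence.

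Section~\ref{sec:setup} gives the model and the impossibility result. Section~\ref{sec:filter} introduces the filter and its scores. Section~\ref{sec:main} proves the main theorem and applies it to control. Section~\ref{sec:examples} solves two examples, and Section~\ref{sec:coding} compares attacks with erasures.

\section{Setup}\label{sec:setup}
\subsection{Notation}
We write $|v|$ for the Euclidean norm, and $|v|_X^2=v^TXv$ for any symmetric $X$, definite or not. A subscript $s\subseteq\{1,\dots,p\}$ on $C$, $y$ or $a$ selects the rows in $s$. On other symbols it is a label. The matrix $\cO_s$ stacks $C_s,C_sA,\dots,C_sA^{n-1}$, with $\cO_\emptyset=0$. The vector $\bar y_s(t)$ stacks $y_s(t),\dots,y_s(t+n-1)$. For a tuple $m=(m_s)$ of vectors in $\R^n$ and weights $\pi$, we put $\bar m=\sum_s\pi_sm_s$ and $Am=(Am_s)$. The tuple with all entries equal to $v$ is $\one v$.

\subsection{System model}
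The system is
\begin{equation}\label{eq:sys}
x(t)=Ax(t-1)+w(t),\qquad y(t)=Cx(t)+a(t),\qquad z(t)=Hx(t).
\end{equation}
Here $x(t)\in\R^n$, the initial state $x(0)$ is arbitrary and unknown, and the $w(t)$ are i.i.d.\ $\cN(0,W)$ with $W\succeq0$. The matrix $C\in\R^{p\times n}$ has full row rank, and $a(t)$ is the attack. An estimator produces an estimate $\hat z(t)$ of $z(t)$ from $y(0),\dots,y(t)$.

\begin{assumption}\label{as:1}
A nonempty family $\cS$ of sensor sets is known. The adversary chooses $s\in\cS$, unknown to the estimator, and $a_s(t)=0$ for all $t$.
\end{assumption}
For a $k$-adversary, $\cS$ consists of the sets of size $p-k$. Adding larger sets lets the designer ask for a smaller error when fewer sensors are attacked.

\begin{assumption}\label{as:2}
The adversary knows the model and the estimator. The attack $a(t)$ is any measurable function of $x(0)$, $w(1),\dots,w(t)$, and private randomness independent of $w$.
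\end{assumption}
Let $\cF_t$ be the $\sigma$-field generated by these variables.

Sensor noise is part of the state in \eqref{eq:sys}. A plant $\xi(t+1)=A_o\xi(t)+\omega(t)$ with outputs $C_o\xi(t)+v(t)$ corresponds to
\begin{equation}\label{eq:embed}
x=(\xi,\omega,v),\qquad Ax=(A_o\xi+\omega,0,0),\qquad C=[\,C_o\;\;0\;\;I\,].
\end{equation}
Assumption~\ref{as:2} then describes the best informed adversary allowed in \cite{Mishra}. Prediction is $z=A_o\xi+\omega$, and filtering is $z=\xi$. Appending past states to $x$ gives fixed-lag smoothing. Appending future noise samples gives an adversary with look-ahead, and removing $\omega$ gives one who knows only the current state and sensor noise.\footnote{Treating the noise coordinates of $x(0)$ as arbitrary changes nothing. An estimator that works for every $x(0)$ works for a random one. The attacks of Theorem~\ref{thm:imp} can be started finitely many steps before time $0$, by which time those coordinates have their nominal law.}

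\begin{assumption}\label{as:3}
The pair $(A,C_{s\cap s'})$ is detectable for all $s,s'\in\cS$.
\end{assumption}
For a $k$-adversary this is $2k$-sparse detectability. As in \cite{NM}, it is necessary for a finite error whenever $(A,H)$ is detectable, for instance when $z$ is the plant state. Indeed, if it fails, there is $u\in\ker\cO_{s\cap s'}$ with $\limsup_T\frac1T\sum_{t\le T}|HA^tu|^2>0$. Take the trajectories that start at $0$ and at $\lambda u$ with the same noise. Attacks outside $s$ and outside $s'$, respectively, make their outputs equal, and $\lambda$ can be arbitrarily large.

\subsection{Optimal Secure State Estimation Problem}
\begin{problem}
Call $D=(D_s)_{s\in\cS}$ \emph{achievable} if there is an estimator such that, for every $s\in\cS$, every $x(0)$ and every attack with $a_s\equiv0$,
\[
\limsup_{T\to\infty}\frac1T\sum_{t=1}^T|z(t)-\hat z(t)|^2\le D_s\qquad\text{almost surely.}
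\]
Find all achievable $D$, and the minimax error $\Dopt=\inf\{\max_sD_s: D\text{ achievable}\}$.
\end{problem}

We now define the program that solves this problem. Let $\cX$ be the stable subspace of $A$. Fix a symmetric matrix $G$ with
\begin{equation}\label{eq:G}
u^TGv=\sum_{\tau\ge0}(HA^\tau u)^T(HA^\tau v)\qquad(u,v\in\cX).
\end{equation}
Then $F=H^TH+A^TGA-G$ satisfies $u^TFv=0$ for $u,v\in\cX$.

Let $\pi$ be a probability vector on $\cS$ with support $\cA$, and put
\[
\cV=\{(m_s)_{s\in\cA}:\ \cO_{s\cap s'}(m_s-m_{s'})=0\text{ for all }s,s'\in\cA\}.
\]
The entries of such a tuple cannot be told apart by the sensors that their hypotheses share. The space $\cV$ is $A$-invariant and contains every $\one v$. By Assumption~\ref{as:3}, $m_s-\bar m\in\cX$ for all $m\in\cV$. Define
\begin{equation}\label{eq:sdp}
\begin{aligned}
\Phi(\pi)=\max_{(R_s),\,\Gamma}\quad&\sum_{s\in\cA}\pi_s\Big(\tr(HR_sH^T)+\E|\delta_s-\bar\delta|_G^2\Big),\qquad \delta\sim\cN(0,\Gamma),\\
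\text{subject to}\quad&\Gamma\succeq0,\quad \operatorname{range}\Gamma\subseteq\cV,\\
&R_s\succeq0,\quad C_sR_s=0,\quad R_s+\Gamma_{ss}=AR_sA^T+W\qquad(s\in\cA).
\end{aligned}
\end{equation}
Here $\Gamma_{ss}=\Cov(\delta_s)$. The objective is linear in $(R,\Gamma)$, so this is a semidefinite program. It is feasible: take $R_s=0$ and all $\delta_s$ equal. Lemma~\ref{lem:dual} shows that the maximum is finite and attained. The first term in the objective is the error that would remain if $s$ were known. The second is the cost of not knowing $s$.

\begin{theorem}[\textbf{Impossibility}]\label{thm:imp}
For every $\pi$ there are Gaussian initial states and linear Gaussian attacks, one for each $s\in\cA$, under which the process $y$ has the same law and every estimator satisfies
\begin{equation}\label{eq:bayes}
\liminf_{t\to\infty}\sum_s\pi_s\,\E_s|z(t)-\hat z(t)|^2\ge\Phi(\pi).
\end{equation}
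Every achievable $D$ satisfies $\sum_s\pi_sD_s\ge\Phi(\pi)$.
\end{theorem}

\begin{proof}
Let $(R,\Gamma)$ be optimal. The adversary will generate i.i.d.\ vectors $\delta(t)\sim\cN(0,\Gamma)$ and the process
\[
m(t)=Am(t-1)+\delta(t)\in\cV,\qquad m(0)=0 .
\]
The reported output is $y_i(t)=C_im_{s'}(t)$ for any $s'\in\cA$ that contains $i$, and $0$ if there is none. This is well defined because $m(t)\in\cV$. Its law does not involve the true hypothesis.

Fix the true $s\in\cA$, draw $x(0)\sim\cN(0,R_s)$, and put $e(t)=x(t)-m_s(t)$. We arrange by induction that $e(t)\sim\cN(0,R_s)$ and that $e(t)$ is independent of $\delta(1),\dots,\delta(t)$. At time $t$ the adversary knows
\[
\chi(t)=x(t)-Am_s(t-1)=Ae(t-1)+w(t).
\]
This vector is independent of the earlier $\delta$'s and has covariance $AR_sA^T+W=R_s+\Gamma_{ss}$. Let $e^\circ\sim\cN(0,R_s)$ and $\delta^\circ\sim\cN(0,\Gamma)$ be independent. Using fresh randomness, the adversary draws $\delta(t)$ from the conditional law of $\delta^\circ$ given $e^\circ+\delta_s^\circ=\chi(t)$. Then $(e(t),\delta(t))$ has the law of $(e^\circ,\delta^\circ)$ and is independent of the earlier $\delta$'s, as required. Since $C_sR_s=0$, we have $y_s(t)=C_sm_s(t)=C_sx(t)$ almost surely. So the sensors in $s$ are untouched.

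Let $\hat z(t)$ be any function of $\delta(1),\dots,\delta(t)$. This includes every estimator. Then
\begin{equation}\label{eq:genie}
\begin{aligned}
\sum_s\pi_s\E_s|z(t)-\hat z(t)|^2&=\sum_s\pi_s\Big(\tr(HR_sH^T)+\E|Hm_s(t)-\hat z(t)|^2\Big)\\
&\ge\sum_s\pi_s\Big(\tr(HR_sH^T)+\E|H(m_s(t)-\bar m(t))|^2\Big).
\end{aligned}
\end{equation}
We have $m_s(t)-\bar m(t)=\sum_{\tau<t}A^\tau(\delta_s-\bar\delta)(t-\tau)$. By \eqref{eq:G}, the last expression in \eqref{eq:genie} tends to $\Phi(\pi)$. This proves \eqref{eq:bayes}. The passage to sample averages is a truncation argument, given in Appendix~\ref{app:trunc}.
\end{proof}

\section{Coupled Filtering and Error Scores}\label{sec:filter}
Throughout this section $\pi$ is fixed, with support $\cA$. We pass to the dual of \eqref{eq:sdp}, build a filter from a dual solution, and prove its guarantee.

\subsection{Certificates}
\begin{definition}
A family $X=(X_s)_{s\in\cA}$ of symmetric $n\times n$ matrices is a \emph{certificate} for $\pi$ if
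\begin{enumerate}
\item[(C1)] $A^TX_sA-X_s+H^TH$ is negative definite on $\ker C_s$ for each $s\in\cA$;
\item[(C2)] $Q(m)=\sum_s\pi_s\big(|m_s|_{X_s}^2-|m_s-\bar m|_G^2\big)$ is positive definite on $\cV$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dual}
The maximum in \eqref{eq:sdp} is finite and attained. It equals the infimum of $\sum_s\pi_s\tr(X_sW)$ over certificates.
\end{lemma}
\begin{proof}
Minimize $\sum_s\pi_s\tr(X_sW)$ under the non-strict versions of (C1) and (C2). Introduce multipliers $\pi_sR_s\succeq0$ with range in $\ker C_s$, and $\Gamma\succeq0$ with range in $\cV$. The Lagrangian is the objective of \eqref{eq:sdp} plus
\[
\sum_s\pi_s\tr\big(X_s(AR_sA^T+W-R_s-\Gamma_{ss})\big).
\]
So \eqref{eq:sdp} is the dual program. As \eqref{eq:sdp} is feasible, the minimization is bounded below.

Certificates exist. Choose $L_s$ with $A-L_sC_s$ stable, and a Lyapunov matrix $X_s^\circ\succ0$ for it. Then $A^TX_s^\circ A-X_s^\circ$ is negative definite on $\ker C_s$, so a large multiple of $X^\circ$ is a certificate.

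A strictly feasible semidefinite program that is bounded below has a solvable dual with the same value \cite[Ch.~2]{BN}. Its strictly feasible points are dense in its feasible set. The lemma follows.
\end{proof}

\subsection{The Coupled Filter}
Algorithm~\ref{alg:filter} keeps one state estimate for each hypothesis. It forces these estimates to lie in $\cV$, and it corrects them jointly in the metric $Q$. The constraint set in \eqref{eq:update} is nonempty, since it contains $\one C^+y(t)$. It is a translate of
\[
\cV_0=\{v\in\cV:\ C_sv_s=0\text{ for all }s\in\cA\}.
\]
The estimate is available at time $t$. The scores use the next $n-1$ outputs and are computed later.

\begin{algorithm}[t]
\caption{\textsc{Coupled-Filter}$(\pi,X,t_0,x^\circ)$}\label{alg:filter}
\begin{algorithmic}[1]
\STATE Set $m(t_0-1)=\one x^\circ$. Repeat the following steps for $t=t_0,t_0+1,\dots$
\STATE Compute the update below and output $\hat z(t)=H\bar m(t)$:
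\begin{equation}\label{eq:update}
m(t)=\arg\min\big\{Q(m-Am(t-1)):\ m\in\cV,\ C_sm_s=y_s(t)\text{ for all }s\in\cA\big\}.
\end{equation}
\STATE Put $\delta=m(t)-Am(t-1)$, $\ \zeta_s=\delta_s-\bar\delta$, and $d_s(t)=m_s(t)-\bar m(t)$.
\STATE Find the least-norm $(\alpha,\theta)$ with $\theta_{ss'}=-\theta_{s's}$ and
\begin{equation}\label{eq:mult}
\pi_s\big(Fd_s(t)-X_s\delta_s+G\zeta_s\big)=C_s^T\alpha_s+\sum_{s'\in\cA}\cO_{s\cap s'}^T\theta_{ss'}\qquad(s\in\cA).
\end{equation}
\STATE With the block residues $r_{ss'}=\bar y_{s\cap s'}(t)-\cO_{s\cap s'}m_s(t)$, compute the scores
\begin{equation}\label{eq:score}
U_s(t)=\tr(X_sW)-|\delta_s|_{X_s}^2+|\zeta_s|_G^2-2\bar\delta^TGAd_s(t-1)+\frac2{\pi_s}\sum_{s'\in\cA}\theta_{ss'}^Tr_{ss'} .
\end{equation}
\end{algorithmic}
\end{algorithm}

\subsection{Performance Guarantees}
Put $\bar w(t)=(w(t+1),\dots,w(t+n-1))$. For an attack-free set $s$ there is a fixed matrix $J_s$ with $\bar y_s(t)=\cO_sx(t)+J_s\bar w(t)$.

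\begin{lemma}\label{lem:score}
Let $X$ be a certificate for $\pi$.
\begin{enumerate}
\item[(a)] For every output sequence, \eqref{eq:mult} is solvable and $\sum_s\pi_sU_s(t)\le\sum_s\pi_s\tr(X_sW)$.
\item[(b)] Suppose that $s\in\cA$ is attack-free. Put $e(t)=x(t)-m_s(t)$ and
\[
S(e,d)=|e|_{X_s}^2+2e^TGd+|d|_G^2,\qquad \Psi(t)=S(Ae(t),Ad_s(t)).
\]
Then for all $t\ge t_0$,
\begin{equation}\label{eq:diss}
|z(t)-\hat z(t)|^2\le U_s(t)+\Psi(t-1)-\Psi(t)+Z(t),
\end{equation}
where
\begin{equation}\label{eq:Z}
\begin{gathered}
Z(t)=|w(t)|_{X_s}^2-\tr(X_sW)+w(t)^Tf(t-1)+\bar w(t)^Tg(t),\\
f(t)=2X_sAe(t)+2GAd_s(t),\qquad g(t)=-\frac2{\pi_s}\sum_{s'}J_{s\cap s'}^T\theta_{ss'}(t).
\end{gathered}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space $\cV_0$ is defined by the equations $C_sv_s=0$ and $\cO_{s\cap s'}(v_s-v_{s'})=0$. Hence the right sides of \eqref{eq:mult} make up exactly $\cV_0^\perp$. We check that the left side is orthogonal to each $v\in\cV_0$. Since $\sum_s\pi_s\zeta_s=0$, optimality in \eqref{eq:update} gives
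\[
0=\sum_s\pi_s\big(v_s^TX_s\delta_s-(v_s-\bar v)^TG\zeta_s\big)=\sum_s\pi_sv_s^T(X_s\delta_s-G\zeta_s).
\]
Since $\sum_s\pi_sd_s=0$, and both $v_s-\bar v$ and $d_s$ lie in $\cX$,
\[
\sum_s\pi_sv_s^TFd_s=\sum_s\pi_s(v_s-\bar v)^TFd_s=0 .
\]
So \eqref{eq:mult} is solvable.

Now average \eqref{eq:score} with weights $\pi$. The fourth term vanishes because $\sum_s\pi_sd_s(t-1)=0$. The fifth vanishes because $\theta$ is antisymmetric, while $r_{ss'}=r_{s's}$ for $m(t)\in\cV$. What remains is $\sum_s\pi_s\tr(X_sW)-Q(\delta)$, and $Q(\delta)\ge0$.

(b) Write $e=e(t)$ and $d=d_s(t)$. Then $e\in\ker C_s$, $d\in\cX$ and $z(t)-\hat z(t)=H(e+d)$. By (C1) and $d^TFd=0$,
\begin{equation}\label{eq:one}
|H(e+d)|^2+\Psi(t)-S(e,d)=e^T(H^TH+A^TX_sA-X_s)e+2e^TFd+d^TFd\le2e^TFd .
\end{equation}
The dynamics give $e+\delta_s=Ae(t-1)+w(t)$ and $d-\zeta_s=Ad_s(t-1)$. We expand $S(e+\delta_s,d-\zeta_s)$ in two ways, using $\delta_s-\zeta_s=\bar\delta$ in the second:
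\begin{align*}
S(e+\delta_s,d-\zeta_s)&=\Psi(t-1)+w(t)^Tf(t-1)+|w(t)|_{X_s}^2,\\
S(e+\delta_s,d-\zeta_s)&=S(e,d)+2e^T(X_s\delta_s-G\zeta_s)+|\delta_s|_{X_s}^2-|\zeta_s|_G^2+2\bar\delta^TGAd_s(t-1).
\end{align*}
Solve these two equations for $S(e,d)$ and substitute in \eqref{eq:one}. The terms that are linear in $e$ combine into $2e^T(Fd-X_s\delta_s+G\zeta_s)$. By \eqref{eq:mult} and $C_se=0$, this equals
\[
\frac2{\pi_s}\sum_{s'}\theta_{ss'}^T\cO_{s\cap s'}e=\frac2{\pi_s}\sum_{s'}\theta_{ss'}^Tr_{ss'}+\bar w(t)^Tg(t).
\]
The last equality holds because every $s\cap s'$ is attack-free, so that $r_{ss'}=\cO_{s\cap s'}e+J_{s\cap s'}\bar w(t)$. Collecting terms gives \eqref{eq:diss}.
\end{proof}

\section{Secure State Estimation and Control}\label{sec:main}
\begin{theorem}[\textbf{The achievable region}]\label{thm:main}
Under Assumptions~\ref{as:1}--\ref{as:3}, a vector $D$ is achievable if and only if
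\begin{equation}\label{eq:region}
\sum_{s\in\cS}\pi_sD_s\ge\Phi(\pi)\qquad\text{for every probability vector $\pi$ on }\cS .
\end{equation}
In particular, $\Dopt=\sup_\pi\Phi(\pi)$, and one deterministic causal estimator attains this error.
\end{theorem}

Necessity is Theorem~\ref{thm:imp}. From now on we fix $D$ satisfying \eqref{eq:region}, and we construct an estimator. Note that $D_s\ge0$, since $\Phi\ge0$. Put $D_{\max}=\max_sD_s$.

\subsection{The Estimator}
Lemma~\ref{lem:score} controls a weighted average of the scores, but we need to control the score of the true hypothesis. The estimator therefore moves weight towards hypotheses whose scores exceed their targets. Two tests remove hypotheses that are evidently false.

\emph{The residue test.} For each $s\in\cS$, choose $L_s$ with $A-L_sC_s$ stable. Starting from zero, run
\[
\tilde x_s(t+1)=A\tilde x_s(t)+L_s\big(y_s(t)-C_s\tilde x_s(t)\big),\qquad
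\rho_s(t)=\gamma\rho_s(t-1)+|y_s(t)-C_s\tilde x_s(t)| .
\]
Choose stabilizing gains $L_{s\cap s'}$ for the intersections too. The constant $\gamma\in(0,1)$ exceeds the spectral radius of every $A-L_{s\cap s'}C_{s\cap s'}$. The test removes $s$ when $\rho_s$ is large.

\emph{The score test.} A squared error is nonnegative. By \eqref{eq:diss}, the true hypothesis cannot accumulate a very negative score, so any hypothesis that does is removed.

\emph{The certificates.} Fix $\varepsilon\in(0,1/2]$. For each nonempty $\cA\subseteq\cS$, let $\Pi_\cA$ be the compact set of probability vectors on $\cA$ with all entries at least $\varepsilon/|\cA|$. By Lemma~\ref{lem:dual} and \eqref{eq:region}, each $\pi\in\Pi_\cA$ has a certificate with
\begin{equation}\label{eq:cert}
\sum_s\pi_s\tr(X_sW)<\sum_s\pi_sD_s+\varepsilon .
\end{equation}
Both (C2) and \eqref{eq:cert} persist on a closed ball around $\pi$, and finitely many such balls cover $\Pi_\cA$. Let $X(\pi)$ be the certificate of the first ball that contains $\pi$. These certificates are bounded, and they satisfy (C1) and (C2) with a uniform margin.

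Below, $c$ denotes constants that depend only on the system, $\cS$, $D$, $\varepsilon$ and the choices just made.

\begin{lemma}\label{lem:bound}
Let $\beta\ge1$.
\begin{enumerate}
\item[(a)] If $\rho_s(t),\rho_{s'}(t)\le\beta$, then $|\tilde x_s(t)-\tilde x_{s'}(t)|\le c\beta$.
\item[(b)] Run Algorithm~\ref{alg:filter} with $\pi\in\Pi_\cA$, $X=X(\pi)$ and $x^\circ=\tilde x_{s_0}(t_0-1)$, where $s_0\in\cA$. Suppose that $\rho_s(t)\le\beta$ for all $s\in\cA$ and $t_0\le t\le t_1$. Then, for $s,s'\in\cA$,
\begin{align*}
|m_s(t)-\tilde x_{s'}(t)|&\le c\beta&&(t_0-1\le t\le t_1),\\
|\theta(t)|&\le c\beta&&(t_0\le t\le t_1),\\
|U_s(t)|&\le c\beta^2&&(t_0\le t\le t_1-n+1).
\end{align*}
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:bound}.

Starting at $t=1$, we divide time into consecutive epochs $j=j_0,j_0+1,\dots$, where $2^{j_0}>n$. Epoch $j$ has length $4^j$ and runs Algorithm~\ref{alg:epoch} with $\varepsilon=\varepsilon_j$. We let $\varepsilon_j$ decrease to zero so slowly that each of the finitely many constants $c$ in the proof is at most $j$ for all large $j$.

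\begin{algorithm}[t]
\caption{\textsc{Secure-Estimate}, epoch $j$}\label{alg:epoch}
\begin{algorithmic}[1]
\STATE Put $N=2^j$, $T=N^2$, $N'=N-n$, $\beta=j$ and $\cA=\cS$. Split the epoch into $N$ blocks of length $N$. Start a phase. Each phase starts with $\pi$ uniform on $\cA$ and with totals $\bar U_s=0$.
\FOR{each block $b$, with first time $t_0$}
\STATE Run \textsc{Coupled-Filter}$(\pi,X(\pi),t_0,\tilde x_{s_0}(t_0-1))$, where $s_0$ is the first set in $\cA$.
\STATE At each time $t$, before producing an output, remove from $\cA$ every $s$ with $\rho_s(t)>\beta$. Once this happens the block is \emph{spoiled}: for the rest of it, output $H\tilde x_s(t)$ for the first $s$ still in $\cA$.
\IF{the block is not spoiled}
\STATE Let $U_{b,s}$ be the sum of $U_s(t)$ over its first $N'$ times. Add $U_{b,s}$ to $\bar U_s$.
\STATE Put $h_b=(U_{b,s}-N'D_s)_{s\in\cA}$. Replace $\pi$ by the Euclidean projection of $\pi+T^{-3/4}h_b$ on $\Pi_\cA$.
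\STATE Remove from $\cA$ every $s$ with $\bar U_s<-T^{7/8}$.
\ENDIF
\STATE If $\cA$ has changed, start a new phase. (If $\cA$ ever becomes empty, output $0$ until the epoch ends.)
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix the true set $s$, the initial state and the attack. Write $\ell(t)=|z(t)-\hat z(t)|^2$.

\emph{Step 1: two events that hold in all late epochs.}
The error $x-\tilde x_s$ does not depend on the attack. It is the output of a stable filter driven by $w$. By Gaussian tail bounds and the Borel--Cantelli lemma, $|w(t)|$, $|x(t)-\tilde x_s(t)|$ and $\rho_s(t)$ are almost surely $O(\sqrt{\log t})$. Epoch $j$ ends before time $2\cdot4^j$. So almost surely the following holds for all large $j$:
\begin{enumerate}
\item[(E1)] These three quantities are at most $\beta$ throughout the epoch and at the time just before it.
\end{enumerate}
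Assume (E1) and $s\in\cA$. Lemma~\ref{lem:bound} gives $\ell(t)\le c\beta^2$ at all times, including in spoiled blocks. In an unspoiled block it also gives $|\Psi|\le c\beta^2$ and $|f|,|g|\le c_1\beta$, for a fixed constant $c_1$.

Next we define a noise term $Z_b$ for every block, without assuming (E1). If $s\notin\cA$ at the start of the block, put $Z_b=0$. Otherwise let the filter run to the end of the block, even if the block is spoiled. Let $Z_b$ be the sum of $Z(t)$ over the first $N'$ times, with $f$ and $g$ replaced by zero whenever their norms exceed $c_1\beta$.

The certificate is $\cF_{t_0-1}$-measurable, and $f(t)$ and $g(t)$ are $\cF_t$-measurable. By Assumption~\ref{as:2}, the summand at time $t$ therefore has mean zero given $\cF_{t-1}$. It is $\cF_{t+n-1}$-measurable and has second moment at most $c\beta^2$. Summands at least $n$ steps apart are thus orthogonal, and $\E Z_b^2\le c\beta^2N$. Hence $\E\sum_b|Z_b|\le c\beta T^{3/4}$. By Markov's inequality, the event
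\begin{enumerate}
\item[(E2)] $\sum_b|Z_b|\le T^{7/8}/2$
\end{enumerate}
fails with probability at most $c\beta T^{-1/8}\le j^22^{-j/4}$ for large $j$. This is summable, so almost surely (E2) also holds for all large $j$. We now work in such an epoch.

\emph{Step 2: the true set is never removed.}
By (E1), $s$ passes every residue test. Consider an unspoiled block with $s\in\cA$. Sum \eqref{eq:diss} over its first $N'$ times. The two boundary values of $\Psi$ and the last $n$ losses are at most $c\beta^2$ in size, so
\begin{equation}\label{eq:block}
0\le\sum_{t\in b}\ell(t)\le U_{b,s}+Z_b+c\beta^2 .
\end{equation}
By induction over the blocks, $\bar U_s\ge-T^{7/8}/2-c\beta^2N\ge-T^{7/8}$ for large $j$. So $s$ also passes every score test. Every new phase follows a removal, so there are at most $|\cS|$ phases and at most $|\cS|$ spoiled blocks.

\emph{Step 3: the score of the true set meets its target.}
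Consider the first $B$ unspoiled blocks of a phase. Let $\pi_b$ be the weights used in block $b$, and let $\bar U$ be the totals after these blocks. Lemma~\ref{lem:score}(a) and \eqref{eq:cert} give $\pi_b^Th_b\le\varepsilon N'$. Lemma~\ref{lem:bound} gives $|h_b|\le c\beta^2N$.

Projected gradient ascent with step $\eta$, on a convex set of diameter at most $\sqrt2$, satisfies
\[
\sum_b(\pi^*-\pi_b)^Th_b\le\frac1\eta+\frac\eta2\sum_b|h_b|^2
\]
for every $\pi^*$ in the set and every sequence $h_b$ \cite{Zink}. With $\eta=T^{-3/4}$ and at most $N$ blocks, the right side is at most $c\beta^4T^{3/4}$. Let $\pi^*$ put mass $1-\varepsilon$ on $s$ and spread the remaining mass uniformly over $\cA$. We get
\[
(1-\varepsilon)(\bar U_s-BN'D_s)+\frac\varepsilon{|\cA|}\sum_{s'\in\cA}(\bar U_{s'}-BN'D_{s'})\le\varepsilon BN'+c\beta^4T^{3/4}.
\]
Every $s'\in\cA$ passed the score test before the last of these blocks. Hence $\bar U_{s'}\ge-T^{7/8}-c\beta^2N$. Since $\varepsilon\le1/2$, it follows that
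\begin{equation}\label{eq:phase}
\bar U_s\le BN'\big(D_s+2\varepsilon(1+D_{\max})\big)+T^{7/8}+c\beta^4T^{3/4}.
\end{equation}

\emph{Step 4: summation.}
Consider the first $\tau\le T$ times of the epoch. Each spoiled block, and a possible incomplete block, contributes at most $c\beta^2N$ to the loss. For the other blocks, use \eqref{eq:block}, (E2), and \eqref{eq:phase} in each phase. The total loss over these $\tau$ times is at most
\[
\tau\big(D_s+2\varepsilon_j(1+D_{\max})\big)+(|\cS|+1)T^{7/8}+c\beta^4T^{3/4}.
\]
The last two terms are $o(4^j)$, and a late epoch $j$ is preceded by at least $4^{j-1}$ time steps. The finitely many early epochs contribute a finite loss. Since $\varepsilon_j\to0$, the limit superior of the average loss is at most $D_s$.

So $D$ is achievable. The formula for $\Dopt$ follows by taking all $D_s$ equal. Its finiteness is shown in Corollary~\ref{cor:erase}. \hfill$\blacksquare$

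\subsection{Secure LQG Control}
Add a term $Bu(t-1)$ to the state equation, where the controller computes $u(t)$ from $y(0),\dots,y(t)$. The stage cost is $|x|_{Q_x}^2+|u|_{Q_u}^2$, with $Q_x\succeq0$ and $Q_u\succ0$. Assume that the control Riccati equation has a stabilizing solution $P_c$. Put $M=Q_u+B^TP_cB$ and $K=-M^{-1}B^TP_cA$. Call a controller \emph{stabilizing} if, under every attack, almost surely $\frac1T\sum_{t\le T}|x(t)|^2$ is bounded and $|x(T)|^2/T\to0$.

\begin{corollary}
Let $\Phi$ be defined with $H=M^{1/2}K$. There is a stabilizing controller whose long-run average cost is almost surely at most $\Lambda_s$ whenever $s$ is attack-free if and only if
\[
\sum_s\pi_s\Lambda_s\ge\tr(P_cW)+\Phi(\pi)\qquad\text{for all }\pi .
\]
\end{corollary}
\begin{proof}
The stage cost equals $|u-Kx|_M^2+|x|_{P_c}^2-|Ax+Bu|_{P_c}^2$. Sum over time and apply the martingale law of large numbers. For a stabilizing controller, the average cost is $\tr(P_cW)$ plus the average of $|u-Kx|_M^2$, up to $o(1)$.

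Write $x=x^0+x^u$, where $x^u$ is the known response to the inputs and $x^0$ obeys \eqref{eq:sys}. Subtracting $Cx^u$ from $y$ is a causally invertible operation. So controllers correspond to estimators $\hat z=M^{1/2}(u-Kx^u)$ of $z=Hx^0$, and $|u-Kx|_M^2=|z-\hat z|^2$. Now apply Theorem~\ref{thm:main}.

The controller obtained from Algorithm~\ref{alg:epoch} is stabilizing. Indeed, $A+BK$ is stable, and $\ell(t)$ has bounded average and is $O(\log^3t)$ by Steps 1 and 2.
\end{proof}

\section{Worked Examples}\label{sec:examples}
Both examples use the state \eqref{eq:embed}. We bound $\Phi$ from below by feasible points of \eqref{eq:sdp}. We bound it from above by testing a particular estimator in \eqref{eq:bayes}, where $y$ has the same law under all hypotheses in the support of $\pi$.

\subsection{Three Sensors and One Attack}
We prove the claim in Example~\ref{ex:toy}.

\emph{Upper bound.} If $\pi$ is supported on at most two pairs of sensors, output a sensor common to them. This gives $\Phi(\pi)\le1$. If $\pi$ has full support, then $\E(y_i-y_j)^2=2$ for all $i\ne j$, since each pair is attack-free under some hypothesis. Hence $\E(y_i-\frac{y_j+y_l}2)^2=\frac32$. When $\{j,l\}$ is attack-free, the mean of the three outputs differs from $\xi$ by
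\[
\tfrac12(v_j+v_l)+\tfrac13\big(y_i-\tfrac12(y_j+y_l)\big).
\]
By Minkowski's inequality, $\Phi(\pi)\le(1/\sqrt2+1/\sqrt6)^2=(2+\sqrt3)/3$.

\emph{Lower bound.} Define $P$ by $q=3P^2/(1+3P)$, and put $\sigma=P/(1+2P)$. Fix $0<\lambda<\sqrt3/2$. For $s=\{j,l\}$, with third sensor $i$, consider the following one-step model. Let $x=(\xi,\omega,v)\sim\cN(0,\diag(P,q,I))$, $y_j=\xi+v_j$ and $y_l=\xi+v_l$. Given these two outputs, $\xi$ has mean $\sigma(y_j+y_l)$ and variance $\sigma$. For large $q$ we have $\lambda^2/\sigma+(\sigma+\lambda)^2/q\le1+\sigma$. So there is a jointly Gaussian $\iota$, independent of $(y_j,y_l)$, with
\[
\E\iota^2=1+\sigma,\qquad\E\iota\xi=-\lambda,\qquad\E\iota\omega=\sigma+\lambda .
\]
Put $y_i=\sigma(y_j+y_l)+\iota$. For each $s$, the three outputs have variances $P+1$ and mutual covariances $P$, and each has covariance $P$ with $\xi+\omega$.

Set $\delta_s=\E_s[x\mid y]$ and $R_s=\Cov_s(x\mid y)$, with the same vector $y$ for all three $s$. The conditional mean of $\xi+\omega$ does not depend on $s$. Its conditional variance is $P+q-3P^2/(1+3P)=P$. Thus
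\[
R_s+\Gamma_{ss}=\diag(P,q,I)=AR_sA^T+W,\qquad C_sR_s=0,\qquad\delta_s-\delta_{s'}\in\ker A\cap\ker C_{s\cap s'},
\]
and this point is feasible. On $\ker A$ we have $|u|_G=|Hu|$. Also $HR_sH^T=\sigma-\lambda^2/(1+\sigma)$, and $H\delta_s$ is a fixed multiple of $y_1+y_2+y_3$ minus $(\sigma+\lambda)y_i$. For uniform $\pi$ the objective is therefore
\[
\sigma-\frac{\lambda^2}{1+\sigma}+\frac23(\sigma+\lambda)^2 .
\]
Let $q\to\infty$, so that $\sigma\to1/2$, and then let $\lambda\to\sqrt3/2$. The limit is $(2+\sqrt3)/3$.

\subsection{The Price of Trusting a Single Sensor}
Let $\xi(t+1)=\phi\xi(t)+\omega(t)$ with $0<|\phi|<1$. There is one noisy sensor, which may be attacked, so $\cS=\{\{1\},\emptyset\}$. The target is $\xi(t+1)$. Attacks on a fixed Kalman filter in this setting were studied in \cite{BG}. Let $\Sigma$ be the stationary variance of $\xi$, and let $P<\Sigma$ be the Kalman prediction error. We claim that error $D_0$ without attack and error $D_1$ under attack are jointly achievable if and only if
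\begin{equation}\label{eq:trade}
D_0\ge P,\qquad D_1\ge\Sigma,\qquad\sqrt{D_0-P}+\sqrt{D_1}\ge\sqrt{\Sigma-P}+\sqrt\Sigma .
\end{equation}

The first two conditions come from point masses $\pi$. For the third, let $R_{\{1\}}$ and $\delta_{\{1\}}$ be the error covariance and the correction of the steady-state Kalman filter. Then $\nu=H\delta_{\{1\}}$ has variance $(1-\phi^2)(\Sigma-P)$. Take
\[
\delta_\emptyset=\Big(0,\,-\nu\sqrt{\Sigma/(\Sigma-P)},\,0\Big),\qquad R_\emptyset=\diag(0,0,\E v^2).
\]
This point is feasible. Since $|u|_G^2=(Hu)^2/(1-\phi^2)$, its objective is $\pi_0P+\pi_0\pi_1(\sqrt{\Sigma-P}+\sqrt\Sigma)^2$. Optimizing over $\pi$ in \eqref{eq:region} gives the third condition.

Conversely, multiply the Kalman predictor by $\lambda\in[0,1]$. Without attack its error is $P+(1-\lambda)^2(\Sigma-P)$. Under any attack that preserves the law of $y$, its error is at most $(\sqrt\Sigma+\lambda\sqrt{\Sigma-P})^2$. By \eqref{eq:bayes}, this pair satisfies \eqref{eq:region} for fully supported $\pi$, and it clearly does for point masses. Every pair in \eqref{eq:trade} dominates one of these pairs.

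\section{Attacks and Erasures: A Coding Theoretic View}\label{sec:coding}
A code corrects $k$ errors exactly when it corrects $2k$ erasures, and \cite{Mishra} interprets noiseless secure estimation in these terms. We now ask what remains of this equivalence in noise. For a set $s$ with $(A,C_s)$ detectable, put
\begin{equation}\label{eq:kalman}
D_s^\star=\max\{\tr(HRH^T):\ R\succeq0,\ C_sR=0,\ R\preceq ARA^T+W\}.
\end{equation}
By Theorem~\ref{thm:main} with $\cS=\{s\}$, this is the least error attainable from the sensors in $s$ alone. It is the steady-state Kalman error with the other sensors erased.

\begin{corollary}\label{cor:erase}
Under Assumptions~\ref{as:1}--\ref{as:3},
\[
\max_{s\in\cS}D_s^\star\ \le\ \Dopt\ \le\ 2\max_{s,s'\in\cS}D_{s\cap s'}^\star .
\]
If $H$ vanishes on $\ker\cO_{s\cap s'}$ for all $s,s'\in\cS$, then $D$ is achievable if and only if $D_s\ge D_s^\star$ for all $s$.
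\end{corollary}
\begin{proof}
Point masses in \eqref{eq:region} give $D_s\ge D_s^\star$. Take any feasible point of \eqref{eq:sdp}, and put $\kappa_s=\tr(HR_sH^T)$. Then $\kappa_s\le D_s^\star$. Under the hypothesis on $H$, the second term of the objective vanishes. This proves the last claim.

In general, fix $s,s'$ and put
\[
\Delta=\sum_{\tau\ge0}A^\tau\Cov(\delta_s-\delta_{s'})(A^\tau)^T,\qquad R=\tfrac12(R_s+R_{s'})+\tfrac14\Delta .
\]
Then $C_{s\cap s'}R=0$ and $ARA^T+W-R=\Cov(\frac12(\delta_s+\delta_{s'}))\succeq0$. So $R$ is feasible in \eqref{eq:kalman} for $s\cap s'$, which gives
\[
\E|\delta_s-\delta_{s'}|_G^2=\tr(H\Delta H^T)\le4D_{s\cap s'}^\star-2\kappa_s-2\kappa_{s'} .
\]
The objective of \eqref{eq:sdp} equals $\sum_s\pi_s\kappa_s+\frac12\sum_{s,s'}\pi_s\pi_{s'}\E|\delta_s-\delta_{s'}|_G^2$. It is therefore at most $2\sum_{s,s'}\pi_s\pi_{s'}D_{s\cap s'}^\star$.
\end{proof}

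Thus $k$ attacks cost at least as much as $k$ erasures, and at most twice as much as $2k$ erasures, whatever the finite look-ahead. Example~\ref{ex:toy} shows that the factor $2$ cannot be replaced by $1$.

The last claim of the corollary explains the result of \cite{Mishra}. In the model \eqref{eq:embed} with $2k$-sparse observability, every $(\xi,\omega,v)\in\ker\cO_{s\cap s'}$ has $A_o\xi+\omega=0$. Two consistent hypotheses then agree on the next state, so prediction suffers only an erasure. They need not agree on the current state, which is why filtering is harder in Example~\ref{ex:toy}.

Our results are asymptotic in time, and they concern a fixed attacked set and a finite look-ahead. We have not determined the limit for an adversary who knows the entire future noise or keeps changing sensors. The size of \eqref{eq:sdp} is polynomial in $n$, $p$ and $|\cS|$, but $|\cS|=\binom pk$ for a $k$-adversary, and we make no claim about efficient maximization over $\pi$.

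\appendix
\subsection{Proof details for Theorem~\ref{thm:imp}}\label{app:trunc}
Let $\hat z$ achieve $D$, and apply the attacks of Theorem~\ref{thm:imp}. Conditioning on $x(0)$ shows that the guarantee also holds for their random initial states. Let $L_T$ be the sample error of $\hat z$ over times $1,\dots,T$, and let $M_T$ be that of $H\bar m$. Under each $s$, the vector $z-H\bar m=He+H(m_s-\bar m)$ is centered Gaussian with bounded covariance. So $\sup_T\E_sM_T^2<\infty$.

Fix $T$ and a large number $\lambda$. Let $\hat z'(t)=\hat z(t)$ as long as $\sum_{\tau=1}^t|\hat z(\tau)-H\bar m(\tau)|^2\le\lambda T$, and let $\hat z'(t)=H\bar m(t)$ afterwards. This is a function of $\delta(1),\dots,\delta(t)$. By \eqref{eq:genie}, its sample error $L_T'$ satisfies
\[
\sum_s\pi_s\E_sL_T'\ge\Phi(\pi)-o(1)\qquad(T\to\infty).
\]
We always have $L_T'\le2\lambda+2M_T$. Moreover, $L_T'=L_T$ if $2L_T+2M_T\le\lambda$. For large $\lambda$ this condition holds outside the event
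\[
\mathcal B=\{L_T>D_s+1/\lambda\}\cup\{M_T>\lambda/4\},
\]
which has probability $o(1)+O(\lambda^{-2})$ under $s$. By the Cauchy--Schwarz inequality,
\[
\E_sL_T'\le D_s+1/\lambda+\E_s\big[(2\lambda+2M_T)1_{\mathcal B}\big]\le D_s+O(1/\lambda)+o(1).
\]
Let $T\to\infty$ and then $\lambda\to\infty$. This gives $\sum_s\pi_sD_s\ge\Phi(\pi)$. The argument uses only convergence in probability, so the region is the same under that weaker requirement.

\subsection{Proof of Lemma~\ref{lem:bound}}\label{app:bound}
(a) Put $\Delta=\tilde x_s-\tilde x_{s'}$, and let $\epsilon(t)$ be the sum of the norms of the two observer residues at time $t$. Subtracting these residues on the common sensors gives $|C_{s\cap s'}\Delta(t)|\le\epsilon(t)$. Hence
\[
\Delta(t+1)=(A-L_{s\cap s'}C_{s\cap s'})\Delta(t)+O(\epsilon(t)),\qquad\Delta(0)=0 .
\]
By the choice of $\gamma$, $|\Delta(t)|\le c\sum_{\tau\le t}\gamma^{t-\tau}\epsilon(\tau)=c(\rho_s(t)+\rho_{s'}(t))$.

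(b) Write $\tilde x=\tilde x_{s_0}$. Since $\rho_s(t-1)\le\rho_s(t)/\gamma$, the bound in (a) also holds at time $t_0-1$. Let $r(t)$ be $y(t)-C\tilde x(t)$, with the entries outside $\bigcup_{s\in\cA}s$ set to zero. For $t_0\le t\le t_1$, part (a) and the observer equation give
\begin{equation}\label{eq:small}
|r(t)|\le c\beta,\qquad|\tilde x(t)-A\tilde x(t-1)|\le c\beta .
\end{equation}
Write $m(t)=\one(\tilde x(t)+C^+r(t))+v(t)$ for $t\ge t_0$, and put $v(t_0-1)=0$. Then $v(t)\in\cV_0$. Let $\mathcal P$ be the $Q$-orthogonal projection of $\cV$ on $\cV_0$. By \eqref{eq:update} and \eqref{eq:small},
\[
v(t)=\mathcal PAv(t-1)+O(\beta).
\]
For $v\in\cV_0$, condition (C1) and \eqref{eq:G} give
\begin{align*}
Q(\mathcal PAv)\le Q(Av)&=\sum_s\pi_s\big(|Av_s|_{X_s}^2-|v_s-\bar v|_G^2+|H(v_s-\bar v)|^2\big)\\
&\le Q(v)-\sum_s\pi_s\big(|Hv_s|^2-|H(v_s-\bar v)|^2\big)-|v|^2/c\\
&=Q(v)-|H\bar v|^2-|v|^2/c .
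\end{align*}
The form $Q$ is uniformly equivalent to the squared Euclidean norm on $\cV$. So $\mathcal PA$ is a uniform strict contraction of $\cV_0$ in the $Q$-norm, and $|v(t)|\le c\beta$. With (a), this proves the bound on $m_s-\tilde x_{s'}$.

It follows from this and \eqref{eq:small} that $d_s$ and $\delta$ are $O(\beta)$. So is $\theta$, because the linear map on the right of \eqref{eq:mult} depends only on $\cA$. Finally, for $0\le i<n$ and $t+i\le t_1$,
\[
y_{s\cap s'}(t+i)-C_{s\cap s'}A^im_s(t)=O(\beta)
\]
by \eqref{eq:small} and the bound on $m_s-\tilde x$. Thus every block residue is $O(\beta)$. Since $\pi_s\ge\varepsilon/|\cS|$, formula \eqref{eq:score} gives $|U_s(t)|\le c\beta^2$.

\end{document}
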